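\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill\vrule height5pt width5pt}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\val}{\mathrm{val}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\vac}{|0\rangle}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Stability of the spectral gap in the massive and the coupled
Sachdev--Ye--Kitaev models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add a Sachdev--Ye--Kitaev interaction to a gapped system of $N$ free
fermion modes. We prove that, with overwhelming probability, the ground
state stays unique and gapped for all couplings below a constant that does
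not depend on $N$. In particular, the Maldacena--Qi Hamiltonian is gapped
once the coupling between its two sides exceeds a fixed multiple of the
interaction strength. When the modes have equal energies, the first $N$
excitation energies have a common limit, which is analytic in the coupling.
Earlier stability theorems require the interaction terms at a site to have a
small sum of norms. In these models that sum diverges as a power of $N$.
\end{abstract}

\section{Introduction}

A spectral gap above a simple ground state is expected to survive a weak
interaction, however large the system is. Kirkwood and Thomas \cite{KT}
developed a convergent expansion for quantum Ising systems by writing the
ground state as an exponential. Bravyi, Hastings and Michalakis \cite{BHM}
proved stability of the gap for topologically ordered systems. For gapped
free fermions it was proved by Hastings \cite{Ha}, by De Roeck and Salmhofer
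\cite{DS} and by Koma \cite{Ko}. Yin and Lucas \cite{YL} allow perturbations
with no geometric locality at all. These results share one hypothesis: the
norms of the interaction terms that involve a given site must have a small
sum.

Mean field models with random couplings violate this hypothesis. In the
Sachdev--Ye--Kitaev (SYK) model \cite{SY,Ki,MS}, every $q$ Majorana fermions
interact through a Gaussian coupling of size $N^{-(q-1)/2}$. The norm of the
interaction is of order $N$, but only because of cancellations, and the sum
at one site is of order $N^{(q-1)/2}$. So the stability theorems, like
ordinary perturbation theory, apply only in a range of couplings that
shrinks to zero as $N$ grows.

Two models of this kind are believed to be gapped. The first is the SYK
model with a mass term \cite{KM}. The second is the model of Maldacena and
Qi \cite{MQ}, in which two copies of the SYK model, with interaction
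strength $J$, are joined by a bilinear term of strength $\mu$. Its ground
state is close to a thermofield double state, and for small $\mu$ it
describes a traversable wormhole. Its gap is the basis of an adiabatic
method for preparing such states \cite{BNS,Sch}. The evidence for the gap
comes from the large $N$ Schwinger--Dyson equations and from numerical
diagonalization. As noted in \cite{Sch}, these equations measure the gap
with respect to local perturbations. They do not rule out other low lying
states, and we know of no proof that the spectrum has a gap, uniformly in
$N$, at any fixed nonzero value of $J/\mu$.

There has been much recent rigorous work on the SYK model without a mass
term. Its norm was estimated in \cite{FTW,HO}, and its free energy and
spectral edge were determined to leading order, in various regimes, in
\cite{GPSZ,He,BKM}. Results at this order cannot resolve a single level. The
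work closest to ours concerns high temperature. Zlokapa \cite{Zl} proved
that the partition function has no zeros in a disk, by a cluster expansion
in Wick pairs. Cai, Zhan and Zlokapa \cite{CZZ} proved that a Gibbs sampler
for the quartic model mixes in polynomial time. That result concerns a
dissipative generator, not the spectrum of a Hamiltonian with an SYK
interaction.

In this paper we prove that the gap of any free fermion Hamiltonian is
stable under an SYK interaction, uniformly in $N$ (Theorem \ref{thm_gap}).
The same theorem shows that the Maldacena--Qi Hamiltonian has a unique
ground state and a gap of at least $\mu/2$ for all $\mu\ge\mu_0J$, where
$\mu_0$ depends only on $q$. By the adiabatic theorem \cite{JRS}, this
ground state can therefore be prepared in time polynomial in $N$. For equal
masses we also prove that the first $N$ excitation energies converge to a
single number, an analytic function of the coupling (Theorem
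\ref{thm_band}). For the quartic Maldacena--Qi model the limiting gap is
$\mu+J^2/(16\mu)+O(J^4/\mu^3)$. The gap is conjectured to persist for all
$\mu>0$. We do not prove this, and our results do not reach the
gravitational regime $\mu\ll J$.

Our method comes from the version of the Kirkwood--Thomas approach used by
Datta and Kennedy \cite{DK1,DK2}. There the Schr\"odinger equation becomes a
fixed point equation for the logarithm of the ground state, and excited
states are obtained by multiplying the ground state by a polynomial. We use
both ideas, in the formulation with creation operators \cite{Co,Ya,BDL}.
The weighted $\ell^1$ norm of \cite{DK2} diverges with $N$ here. Instead we
dominate each order of the solution by a polynomial with positive
coefficients in the couplings and in $N$ commuting variables, and we
estimate this polynomial by Gaussian moments. Moments of order $N$ have been
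used before to bound the SYK Hamiltonian itself \cite{FTW}. The new point
is that at total order $N$ the sum of \emph{all} Feynman graphs is only
exponentially large. By positivity, this controls the operator norm of the
connected graphs at every lower order, with no need to count them. We pass
from the ground state to the gap by a commutator argument modelled on that
of Helffer and Sj\"ostrand \cite{HS}, and by squaring a positive operator as
in Knabe \cite{Kn}.

We proceed as follows. Section \ref{sec_graphs} defines the models and
proves the norm estimate for connected graphs. In Section \ref{sec_ground}
we solve the Kirkwood--Thomas equation to an order proportional to $N$ and
prove that there is a gap. In Section \ref{sec_band} we construct the
one-particle states and find the limit of their energies.

\section{The SYK interaction: norms of connected graphs}
\label{sec_graphs}

Let $a_1,\dots,a_N$ be fermion annihilation operators on the Fock space
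$\F$, of dimension $2^N$, with vacuum $\vac$. The two Majorana operators of
mode $j$ are $\gamma_{2j-1}=a_j+a_j^*$ and $\gamma_{2j}=\im(a_j^*-a_j)$. We
fix an even integer $q\ge2$ and study
\be
H=H_0+\la V,\qquad H_0=\sum_{j=1}^N\epsilon_j\,a_j^*a_j,\qquad
V=N^{-(q-1)/2}\sum_\nu g_\nu\Gamma_\nu .
\label{ham}
\ee
Here $\la$ is real, the $\epsilon_j\ge1$ are deterministic, and the $g_\nu$
are independent standard Gaussian variables. We treat two models together.

In the \emph{massive model}, $\nu=\{\alpha_1<\dots<\alpha_q\}$ runs over the
$q$-element subsets of $\{1,\dots,2N\}$, and
$\Gamma_\nu=\im^{q/2}\gamma_{\alpha_1}\cdots\gamma_{\alpha_q}$. The law of
$V$ is invariant under orthogonal transformations of the $\gamma_\alpha$. So,
up to an additive constant, \eqref{ham} covers every quadratic $H_0$ with a
unique ground state and a gap of at least one.

In the \emph{coupled model}, $\nu=\{j_1<\dots<j_q\}$ runs over the
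$q$-element subsets of $\{1,\dots,N\}$, and
\be
\Gamma_\nu=\im^{q/2}\bigl(\gamma_{2j_1-1}\cdots\gamma_{2j_q-1}
+(-1)^{q/2}\gamma_{2j_1}\cdots\gamma_{2j_q}\bigr).
\ee
If all $\epsilon_j=1$ and $\la=2^{-q/2}\sqrt{(q-1)!}\,J/\mu$, then $\mu H$ is,
up to a constant, the Hamiltonian of \cite{MQ} with couplings of variance
$(q-1)!J^2/N^{q-1}$.

Throughout, $c$ denotes a constant that depends only on $q$ and may change
from line to line.

We compare operators with polynomials in the $g_\nu$ and in commuting
variables $x_1,\dots,x_N$. We write $\p_j=\p/\p x_j$, and $F\preceq G$ if
$G-F$ has nonnegative coefficients. Between polynomials with nonnegative
coefficients, such relations can be added, multiplied and differentiated.
They also survive Gaussian expectations, because centered Gaussian variables
that are independent have nonnegative moments. An operator $X$ that depends
polynomially on $g$ has a unique normal ordered form
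\be
X=\sum_{m,I,I'}X(m,I,I')\,g^m\,a_I^*a_{I'},
\ee
where $g^m$ is a monomial and $a_I^*$, $a_{I'}$ are ordered products over
sets of modes. With $x^I=\prod_{j\in I}x_j$, we write
\be
X\prec F\qquad\hbox{if}\qquad
\sum_{m,I,I'}|X(m,I,I')|\,g^mx^Ix^{I'}\preceq F .
\ee
Note that $X\prec F$ implies $X^*\prec F$. Define
\be
F\star G=\exp(\p^{(1)}\!\cdot\p^{(2)})\,F(x^{(1)})\,G(x^{(2)})
\Big|_{x^{(1)}=x^{(2)}=x},\qquad F\circ G=F\star G-FG .
\ee
The product $\star$ is commutative and associative, and
$x_j\star F=(x_j+\p_j)F$. It sums over all ways of contracting factors of $F$
with factors of $G$ that carry the same index. Suppose that $X\prec F$ and
$X'\prec G$, and that $X$ and $X'$ have definite fermion parity. Wick's
theorem gives
\be
XX'\prec F\star G,\qquad [X,X'\}\prec 2\,F\circ G,\qquad
[a_j,X\}\prec\p_jF .
\label{wick}
\ee
Here $[\cdot,\cdot\}$ is the graded commutator, in which the terms without
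contractions cancel.

Let $j_1\le\dots\le j_q$ be the modes of the Majorana operators in
$\Gamma_\nu$. A mode occurs at most twice in this list, and a given list
comes from at most $2^q$ labels $\nu$. Each Majorana operator of mode $j$ is
$\prec2x_j$. Hence in both models
\be
V\prec v:=\sum_\nu g_\nu v_\nu,\qquad
v_\nu:=2^{q+1}N^{-(q-1)/2}\,x_{j_1}\star\dots\star x_{j_q}.
\label{vdef}
\ee
The last product is an ordinary product of factors $x_j$ and $1+x_j^2$.

Let $G$ be a graph on the vertices $1,\dots,n$, with $m_{rs}$ edges between
$r$ and $s$ and no edge from a vertex to itself. Put
\be
\val(G)=\prod_{r<s}\frac{(\p^{(r)}\!\cdot\p^{(s)})^{m_{rs}}}{m_{rs}!}\,
\prod_{r=1}^nv(x^{(r)})\Big|_{x^{(r)}=x},\qquad
W_n=\frac1{n!}\sum_{G\ \rm connected}\val(G).
\label{val}
\ee
The polynomial $W_n$ has nonnegative coefficients and is even in $x$. The sum
of $\val(G)$ over all graphs on $m$ vertices is $v^{\star m}$, and $\val$
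factorizes over connected components. So, as formal power series,
\be
e^{\W}=\sum_{m\ge0}\frac{\la^m}{m!}\,v^{\star m},\qquad
\W:=\sum_{n\ge1}\la^nW_n .
\label{expform}
\ee
Joining a connected graph on $\{1,\dots,l\}$ to a connected graph on
$\{l+1,\dots,n\}$ by at least one edge gives a connected graph, and different
choices give different graphs. Also, $\p_j$ obeys the Leibniz rule for
$\circ$. Hence
\be
W_l\circ W_{n-l}\preceq\binom nl W_n,\qquad
(\p^\alpha W_l)\circ(\p^\beta W_{n-l})\preceq
\binom nl\p^\alpha\p^\beta W_n
\label{glue}
\ee
for all multi-indices $\alpha$ and $\beta$.

An $N\times N$ matrix of operators acts on $\C^N\otimes\F$, and its norm
always means the operator norm on this space.

\begin{theorem}
\label{thm_norm}
There is a constant $c_1$, depending only on $q$, with the following
property. Let $1\le n\le N$, and let $k$ be the smallest even integer with
$nk\ge N$. If $X\prec W_n$, and if $M$ is a matrix with
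$M_{ij}\prec\p_i\p_jW_n$, then
\be
\E\|X\|^k\le(Nc_1^n)^k,\qquad \E\|M\|^k\le c_1^{nk}.
\ee
In particular, each of the bounds $\|X\|\le N(ec_1)^n$ and
$\|M\|\le(ec_1)^n$ fails with probability at most $e^{-N}$.
\end{theorem}

\noindent{\bf Proof:} Put $m=nk$. Then $m$ is even and $N\le m\le3N$. Let $x$,
$y$, $y'$ be standard Gaussian vectors in $\mathbb{R}^N$, independent of each
other and of $g$.

Consider any product of creation and annihilation operators. Its trace
vanishes unless every mode occurs an even number of times, and it is at most
$2^N$ in modulus. So its modulus is at most $2^N$ times the expectation of
the corresponding monomial in $x$. Let $F$ be the symmetric matrix
$(\p_i\p_jW_n)$. Expanding the traces of $(XX^*)^{k/2}$ and $(MM^*)^{k/2}$
into monomials gives
\be
\E\|X\|^k\le2^N\,\E\,W_n(x)^k,\qquad \E\|M\|^k\le2^N\,\E\,\tr F(x)^k,
\label{tracebd}
\ee
where the products on the right are ordinary products.

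The second expectation can be reduced to one of the first kind. In the Wick
expansion of $\E_y(y\cdot Fy)^k$, exactly $2^{k-1}(k-1)!$ pairings link the
$k$ factors into one cycle. Each of these contributes $\tr F^k$, and the other
pairings contribute polynomials with nonnegative coefficients. Taylor's
formula gives $y\cdot F(x)y\preceq2W_n(x+y)$. Therefore
\be
\E\,\tr F(x)^k\le\frac{2k}{k!}\,\E\,W_n(x+y)^k .
\label{cycle}
\ee

Now we use positivity to drop the condition that the graphs are connected.
The coefficient of $\la^m$ on the left side of \eqref{expform} contains the
term $W_n^k/k!$. Moreover, $\E_{y'}v(x+y')^m$ is the sum over all graphs on
$m$ vertices when edges from a vertex to itself are allowed. So
\be
\frac{W_n(x)^k}{k!}\preceq\frac{v^{\star m}(x)}{m!}
\preceq\frac{\E_{y'}\,v(x+y')^m}{m!}.
\ee
Thus the right sides of \eqref{tracebd} are at most $2^Nk!\,Z$ and
$2^N2kZ$, where
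\be
Z=\frac1{m!}\,\E\,v(\sqrt3\,x)^m .
\ee

For fixed $x$, the variable $v(\sqrt3\,x)$ is a centered Gaussian. By
\eqref{vdef} its variance is at most $cN^{1-q}(N+3|x|^2)^q$. We also have
$\E|x|^{2p}\le(N+2p)^p$, which we use with $2p=qm\le3qN$. Since
$(m-1)!!\le m^{m/2}$ and $m!\ge(m/e)^m$,
\be
Z\le c^m\,m^{-m/2}\,N^{(1-q)m/2}\,N^{qm/2}=c^m(N/m)^{m/2}\le c^m .
\ee
Finally, $2^N\le2^m$, $2k\le2^m$ and $k!\le(3N)^k$. This proves the moment
bounds, and the last statement is Markov's inequality. \qed

\section{Ground state and gap: the Kirkwood--Thomas approach}
\label{sec_ground}

Let $N\ge3q$ and $K=\lfloor N/(3q)\rfloor$. We look for an approximate ground
state of the form
\be
\Omega=e^S\vac,\qquad S=\sum_{n=1}^K\la^nS_n,
\ee
where each $S_n$ is an even polynomial in the creation operators with no
constant term. Any such polynomial commutes with all the creation operators.
Hence
\be
e^{-S}He^S=H_0+[H_0,S]+\la\,e^{-S}Ve^S,\qquad
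e^{-S}Ve^S=\sum_{p=0}^q\frac1{p!}[\dots[V,S],\dots,S],
\label{conj}
\ee
with $p$ commutators in the $p$th term. The sum stops at $p=q$ because each
commutator removes at least one annihilation operator.

Let $X_{\rm cr}$ denote the sum of the terms in the normal ordered form of
$X$ that contain no annihilation operator. The Schr\"odinger equation
$H\Omega=E\Omega$ is equivalent to the Kirkwood--Thomas equation
\be
[H_0,S]+\la\,(e^{-S}Ve^S)_{\rm cr}=E .
\label{kt}
\ee
We impose it through order $\la^K$, with $E=\sum_{n=1}^K\la^ne_n$. At order
$n$, the second term involves only $S_1,\dots,S_{n-1}$. Since
\be
[H_0,a_I^*]=\Bigl(\sum_{j\in I}\epsilon_j\Bigr)a_I^*,\qquad
\sum_{j\in I}\epsilon_j\ge|I|,
\label{denom}
\ee
the equation determines $S_n$ and $e_n$ recursively. They are polynomials in
$g$, and the $e_n$ are the Rayleigh--Schr\"odinger coefficients of the ground
state energy.

Let $E_0\le E_1\le\dots$ be the eigenvalues of $H$, repeated according to
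multiplicity. Let $\Psi_0$ be a normalized ground state, and let $P$ be the
orthogonal projection onto $\Omega$.

\begin{theorem}
\label{thm_gap}
There are constants $\la_0>0$, $c_2$ and $N_0$, depending only on $q$, such
that for $N\ge N_0$ the following holds in either model with probability at
least $1-e^{-N/2}$. For all real $\la$ with $|\la|\le\la_0$, the ground state
of $H$ is unique and
\be
E_1-E_0\ge1-c_2|\la|\ge\frac12 .
\label{gap}
\ee
Moreover, $\|(1-P)\Psi_0\|\le2e^{-N}$, $|E_0-E|\le e^{-N}$, and
$|e_n|\le Nc_2^n$ for $n\le K$.
\end{theorem}

\noindent{\bf Proof:} We begin by showing that
\be
S_n\prec2^nW_n .
\label{Sbound}
\ee
For polynomials $F_1,\dots,F_p$ define
\be
(v;F_1,\dots,F_p)=\prod_{s=1}^p\bigl(e^{\p^{(0)}\cdot\p^{(s)}}-1\bigr)\;
v(x^{(0)})\prod_{s=1}^pF_s(x^{(s)})\Big|_{x^{(s)}=x}.
\ee
In this sum every $F_s$ is contracted at least once with $v$, and there are
no other contractions. The commutators in \eqref{conj} have the same
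structure, since $S$ contains no annihilation operator. Let
$\N=\sum_jx_j\p_j$, which multiplies a monomial by its degree in $x$. A
superscript $+$ will mean that the terms of degree zero in $x$ are dropped.
Define a formal series $D=\sum_{n\ge1}\la^nD_n$ by $D=D^+$ and
\be
\N D=\la\sum_{p\ge0}\frac1{p!}\,(v;D,\dots,D)^+,
\label{Deq}
\ee
with $p$ copies of $D$ in the $p$th term. Induction on $n$, using \eqref{kt}
and \eqref{denom}, gives $S_n\prec D_n$.

We solve \eqref{Deq} by assigning times to the vertices. For
$t\in[0,\infty)^n$, define $\val(G;t)$ as in \eqref{val}, but give each edge
between $r$ and $s$ the weight $e^{-|t_r-t_s|}$ and evaluate at
$x^{(r)}=e^{-t_r}x$. We claim that
\be
D_n=\frac1{n!}\int_{[0,\infty)^n}\;\sum_{G\ \rm connected}\val(G;t)^+\,dt .
\label{Dint}
\ee
Each term of the integrand is a term of $\val(G)$ multiplied by a weight.
This weight is at most $e^{-t_r}$, for some vertex $r$, times the product of
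the edge weights along a spanning tree. So its integral is at most
$2^{n-1}$. Therefore the integral converges, and \eqref{Dint} implies
\be
D_n\preceq2^nW_n .
\label{Dbound}
\ee

To prove \eqref{Dint}, we check that its right side satisfies \eqref{Deq}. By
symmetry we may assume that $t_n$ is the smallest time, which gives a factor
$n$. Adding $s$ to all the times multiplies a monomial of degree $d$ by
$e^{-sd}$. So the integral over $t_n$, with the differences $t_r-t_n$ fixed,
amounts to setting $t_n=0$ and applying $\N^{-1}$. Removing the vertex $n$
from $G$ leaves connected graphs $G_1,\dots,G_p$, each joined to $n$ by at
least one edge. An edge between $n$ and $r\in G_s$ has weight $e^{-t_r}$,
which is just the factor that the chain rule produces when $\val(G_s;t)$ is
differentiated in $x$. Summing over the $G_s$ and over the partitions of
$\{1,\dots,n-1\}$ into their vertex sets gives the order $n$ term of
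\eqref{Deq}. This proves \eqref{Dint}, and hence \eqref{Sbound}. We note for
later use that the proof of \eqref{Dbound} works for any polynomial $v$ with
nonnegative coefficients.

Call an operator $X=\sum_{n\ge1}\la^nX_n$ \emph{regular} if
$X_n\prec c^nW_n$. Call a matrix $M=\sum_{n\ge1}\la^nM_n$ regular if
$(M_n)_{ij}\prec c^n\p_i\p_jW_n$. Both $\la V$ and $S$ are regular. If $X$
and $X'$ are regular with constant $c$, then by \eqref{wick} and
\eqref{glue} the order $n$ term of $[X,X'\}$ is $\prec2(2c)^nW_n$. So
$[X,X'\}$ is regular. In the same way, the entrywise commutator of a regular
matrix with $S$ is regular. We will only take a number of commutators that is
bounded in terms of $q$. All the polynomials in $\la$ that arise will have
degree at most $2qK+1\le N$, so Theorem \ref{thm_norm} applies to their
coefficients.

In particular, $\la e^{-S}Ve^S$ is regular. Let $Y$ be the sum of its terms
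that contain an annihilation operator. Let $R$ be the sum of the terms of
order greater than $K$ in $\la(e^{-S}Ve^S)_{\rm cr}$. By \eqref{conj} and
\eqref{kt},
\be
e^{-S}He^S=E+H_0+Y+R .
\label{decomp}
\ee
The operators $E$, $Y$ and $R$ are even and regular. Since $Y\vac=0$ and $R$
commutes with $S$, we have
\be
(H-E)\Omega=R\,\Omega .
\label{approx}
\ee

Next we introduce the annihilation operators of $\Omega$,
\be
b_i=e^Sa_ie^{-S}=a_i-s_i,\qquad s_i=[a_i,S].
\ee
They anticommute with each other, and their common kernel is spanned by
$\Omega$. Every term of $[a_i,Y]$ still contains an annihilation operator.
Splitting off the rightmost one, we can write
$[a_i,Y]=\sum_j\widetilde M_{ij}a_j$ with a regular matrix $\widetilde M$.
The matrix $M_{ij}=e^S\widetilde M_{ij}e^{-S}$ is also regular, since its
commutator series stops after at most $q$ steps. Take the commutator of $a_i$
with \eqref{decomp} and conjugate by $e^S$. The result is
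\be
[b_i,H]=\epsilon_ib_i+\sum_jM_{ij}b_j+r_i,\qquad r_i=[a_i,R].
\label{comm}
\ee
The $s_i$ are odd polynomials in the creation operators. Hence
\be
\{b_i,b_j^*\}=\delta_{ij}+T_{ij},\qquad T_{ij}=\{s_i,s_j^*\},
\label{car}
\ee
and $T$ is a regular matrix by \eqref{wick}, \eqref{glue} and
\eqref{Sbound}. We regard $b=(b_i)$ and $r=(r_i)$ as operators from $\F$ to
$\C^N\otimes\F$.

Apply Theorem \ref{thm_norm} to the coefficients of $M$, $T$, $R$ and $E$.
Outside an event of probability at most $4Ne^{-N}$, which does not depend on
$\la$, we get $|e_n|\le Nc^n$ and, whenever $c|\la|\le1/2$,
\be
\|M\|,\ \|T\|\le2c|\la|,\qquad \|R\|\le2N(c|\la|)^{K+1},\qquad
\|r\|\le2\sqrt N\,\|R\| .
\ee
We choose $\la_0\le1/4$ so small that $c\la_0\le e^{-6q}$. Then for large $N$
and $|\la|\le\la_0$,
\be
\|M\|,\ \|T\|\le\frac1{50},\qquad \|R\|,\ \|r\|\le|\la|e^{-N}.
\label{small}
\ee
The rest of the proof is deterministic.

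Let $B=\sum_ib_i^*b_i$. Using \eqref{car} and $b_ib_j=-b_jb_i$, we find
\be
B^2=\sum_{i,j}b_i^*(\delta_{ij}+T_{ij})b_j+\sum_{i,j}(b_jb_i)^*(b_jb_i)
\ge(1-\|T\|)B .
\ee
So every nonzero eigenvalue of $B$ is at least $1/2$. The kernel of $B$ is
spanned by $\Omega$, and therefore
\be
\|b\Psi\|^2\ge\frac12\|(1-P)\Psi\|^2\qquad\hbox{for all }\Psi\in\F .
\label{poincare}
\ee

We may assume $\la\ne0$. Suppose that $\Psi$ is a normalized eigenvector of
$H$ with eigenvalue $E'\le E_0+1-\|M\|-|\la|$. By \eqref{comm},
\be
(H-E'+\epsilon_i)\,b_i\Psi+\sum_jM_{ij}b_j\Psi=-r_i\Psi .
\ee
Take the inner product with $b_i\Psi$ and sum over $i$. Since $H\ge E_0$ and
$\epsilon_i\ge1$, the real part of the left side is at least
$|\la|\,\|b\Psi\|^2$. So $\|b\Psi\|\le e^{-N}$ by \eqref{small}, and
\eqref{poincare} gives $\|(1-P)\Psi\|\le2e^{-N}$.

This applies to $\Psi_0$. Because $P$ has rank one, it cannot hold for two
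orthonormal vectors. Hence $E_1-E_0>1-\|M\|-|\la|$, which is \eqref{gap}
after decreasing $\la_0$ if necessary. Finally, the inner product of
\eqref{approx} with $\Psi_0$ gives $|E_0-E|\le2\|R\|\le e^{-N}$. \qed

\section{One-particle states in the massive and coupled models}
\label{sec_band}

In this section all $\epsilon_j=1$, so that $H_0$ has $N$ one-particle states
of energy one. Following \cite{DK1,DK2}, we look for their continuations in
the form $\phi\,\Omega$, where $\phi$ is an odd polynomial in the creation
operators. Let $\N$ act on such polynomials by multiplying each term by its
degree, and put $L\phi=[Y,\phi]_{\rm cr}$. From \eqref{decomp} we get, for
any complex $z$,
\be
(H-E-z)\,\phi\,\Omega=\bigl((\N-z)\phi+L\phi+R\phi\bigr)\,\Omega .
\label{oneeq}
\ee

Let $|z|\le2$. For each mode $j$ we take
\be
\phi_j=a_j^*+\chi_j,\qquad\chi_j=\sum_{n=1}^K\la^n\chi_{j,n},
\ee
where $\chi_j$ contains only terms of degree at least three. We require that,
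through order $\la^K$,
\be
(\N-z)\chi_j+L\phi_j=\sum_ia_i^*\,h_{ij}(z),\qquad
h(z)=\sum_{n=1}^K\la^nh_n(z).
\label{onefp}
\ee
Since $L$ is of order $\la$, the terms of degree at least three in
\eqref{onefp} determine the $\chi_{j,n}$ recursively. The linear terms then
define the $N\times N$ matrices $h_n(z)$, whose entries are polynomials in
$g$. We will show that $h(z)$ is close to a multiple of the identity.

\begin{theorem}
\label{thm_band}
Let $q\ge4$ and $\epsilon_j=1$ for all $j$. For each of the two models there
are $\la_1>0$ and a function $\Delta$, analytic in a neighborhood of
$[-\la_1,\la_1]$, such that for every real $\la$ with $|\la|\le\la_1$,
\be
\max_{1\le j\le N}|E_j-E_0-\Delta(\la)|\longrightarrow0
\ee
in probability as $N\to\infty$. With probability tending to one,
$E_{N+1}-E_0>3/2$. In the coupled model,
\be
\Delta(\la)=1+\frac4{q!}\,\la^2+O(\la^4).
\label{second}
\ee
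\end{theorem}

\noindent{\bf Proof:} We work on the event used in the proof of Theorem
\ref{thm_gap}, with $N$ large and $\la_1$ so small that $E_1-E_0\ge3/4$. For
a unit vector $u\in\C^N$ put $b(u)=\sum_i\bar u_ib_i$. By \eqref{car},
\be
\|b(u)\|^2\le\|\{b(u),b(u)^*\}\|\le\frac32 .
\label{bu}
\ee

We first show that $H$ has at most $N$ eigenvalues in $(E_0,E_0+3/2]$. Let
$\mathcal K$ be the corresponding spectral subspace and $\beta$ the
restriction of $b$ to $\mathcal K$. Put $\bar H=H-E_0$, and let $Q$ be the
projection onto the orthogonal complement of $\Psi_0$. By \eqref{comm}, on
$\mathcal K$ we have
\be
(\bar H+1)\,Q\beta-Q\beta\,\bar H=-Q(M\beta+r).
\ee
Now $\bar H+1\ge7/4$ on the range of $Q$, while $\bar H\le3/2$ on
$\mathcal K$. Hence
\be
Q\beta=-\int_0^\infty e^{-t(\bar H+1)}Q(M\beta+r)e^{t\bar H}\,dt,\qquad
\|Q\beta\|\le4\bigl(\|M\|\,\|\beta\|+\|r\|\bigr).
\ee
The operator $(1-Q)\beta$ has rank at most $N$, and by \eqref{bu} its norm is
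at most $\sqrt{3/2}$. With \eqref{small}, this gives first $\|\beta\|\le2$
and then $\|Q\beta\|<1/4$. If $\dim\mathcal K>N$, some unit vector
$\Psi\in\mathcal K$ has $(1-Q)\beta\Psi=0$, so that $\|b\Psi\|<1/4$. But
$\Psi$ is orthogonal to $\Psi_0$, so $\|P\Psi\|\le2e^{-N}$ by Theorem
\ref{thm_gap}. This contradicts \eqref{poincare}.

Next we estimate the solution of \eqref{onefp}. We claim that for $|z|\le2$
and $1\le n\le K$,
\be
\chi_{j,n}\prec2\cdot6^n\,\p_jW_n,\qquad
(h_n)_{ij}\prec6^n\,\p_i\p_jW_n\big|_{x=0}.
\label{chibound}
\ee
We have $[Y,\phi]=\la[e^{-S}Ve^S,\phi]$, and in this commutator $\phi$ is
contracted only with $V$. So $\phi\prec F$ implies $L\phi\prec\la\,{\cal T}F$,
order by order in $\la$, where
\be
{\cal T}F=\sum_{p\ge0}\frac1{p!}\,(v;D,\dots,D,F).
\ee
Replace $v$ by $v+\eta x_j$ in \eqref{Deq}, and let $\la\Phi$ be the
coefficient of $\eta$ in the solution. Then $\Phi=\sum_{n\ge0}\la^n\Phi_n$ is
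odd in $x$, and
\be
\N\Phi=x_j+\p_jD+\la\,{\cal T}\Phi,\qquad\Phi_0=x_j .
\ee
Since $|d-z|\ge d/3$ for $d\ge3$, induction on $n$ shows that the order $n$
term of $L\phi_j$ is $\prec3^{n-1}\N\Phi_n$, and that
$\chi_{j,n}\prec3^n\Phi_n$. Now apply \eqref{Dbound} to $v+\eta x_j$. In a
connected graph with $n+1\ge2$ vertices, a vertex carrying $x_j$ has exactly
one edge. So the coefficient of $\eta$ in the new $W_{n+1}$ is $\p_jW_n$.
Hence $\Phi_n\preceq2^{n+1}\p_jW_n$, and \eqref{chibound} follows.

Let $Z_j$ be the sum of the terms of order greater than $K$ in $L\phi_j$. By
\eqref{wick}, \eqref{glue} and \eqref{chibound}, its order $n$ term is
$\prec c^n\p_jW_n$. Splitting off the leftmost creation operator, we can write
$Z_j=\sum_ia_i^*Z_{ij}$ and $\chi_j=\sum_ia_i^*\chi_{ij}$ with regular
matrices. The matrices $h(z)$ and $(\{a_i,\chi_j\})$ are also regular. We fix
$z$ and apply Theorem \ref{thm_norm} to these four matrices, which excludes a
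further event of probability at most $4Ne^{-N}$. Put
$\phi(u)=\sum_ju_j\phi_j$ for a unit vector $u$. If $\la_1$ is small enough,
the terms of \eqref{oneeq} involving $Z_j$ and $R$ are exponentially small,
as in \eqref{small}. Since $\|\sum_iw_ia_i^*\|=|w|$, we obtain
\be
\|(H-E-z)\,\phi(u)\Omega\|\le\bigl(\|1-z+h(z)\|+e^{-N}\bigr)\|\Omega\| .
\ee
On the other hand, $b_i\phi_j\Omega=(\delta_{ij}+\{a_i,\chi_j\})\Omega$, and
the matrix $(\{a_i,\chi_j\})$ has norm at most $1/2$. So
$\|b(u)\phi(u)\Omega\|\ge\|\Omega\|/2$, and \eqref{bu} gives
$\|\phi(u)\Omega\|\ge\|\Omega\|/3$. The vectors $\phi(u)\Omega$ therefore span
a space of dimension $N$. By the spectral theorem, $H$ has at least $N$
eigenvalues $E'$ with
\be
|E'-E-z|\le3\bigl(\|1-z+h(z)\|+e^{-N}\bigr).
\label{count}
\ee

We now find the limit of $h_n(z)$ for fixed $n$ and $z$, beginning with its
mean. Permutations of the modes and the sign changes $a_j\to-a_j$ act on the
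$g_\nu$ by signed permutations, and our equations are covariant under them.
So $\E h_n(z)$ is a multiple $\sigma_{n,N}(z)$ of the identity, and
$|\sigma_{n,N}(z)|\le c^n$ by \eqref{chibound} and Theorem \ref{thm_norm}.
The coefficient of a monomial $g^m$ in $N^{(q-1)n/2}(h_n)_{11}$ does not
depend on $N$, since it can be computed with all other couplings set to zero.
Grouping the monomials by the set of modes other than $1$ that they involve
gives
\be
\sigma_{n,N}(z)=N^{-(q-1)n/2}\sum_{s=0}^{qn}\binom{N-1}{s}w_s(z),
\ee
where the $w_s$ are analytic and do not depend on $N$. A bounded sequence of
this form converges. The limit $\sigma_n(z)$ is analytic for $|z|<2$ by
Vitali's theorem, and $|\sigma_n(z)|\le c^n$. It vanishes for odd $n$, because
$h_n$ is homogeneous of degree $n$ in $g$.

We claim that the fluctuations satisfy
\be
\E\|h_n(z)-\E h_n(z)\|^4\le C_nN^{3-q},
\label{fluct}
\ee
where $C_n$ denotes constants that depend only on $n$ and $q$. We use the
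following inequality of Maurey and Pisier \cite[Theorem 2.2]{Pi}. If $f$ is a
polynomial in $g$ with values in a finite dimensional normed space, and $g'$
is an independent copy of $g$, then
\be
\E\|f(g)-\E f\|^4\le(\pi/2)^4\,
\E\Bigl\|\sum_\nu g'_\nu\,\frac{\p f}{\p g_\nu}(g)\Bigr\|^4 .
\ee
We apply it to $f=h_n(z)$ with the norm $(\tr(ff^*)^2)^{1/4}$. Let $A_\nu$ be
the real symmetric matrix with entries $\p_i\p_j(\p W_n/\p g_\nu)|_{x=0}$. By
\eqref{chibound}, the left side of \eqref{fluct} is at most
\be
C_n\,\E\,\tr\Bigl(\sum_\nu g'_\nu A_\nu\Bigr)^4
\le3C_n\,\E\,\tr\Bigl(\sum_\nu A_\nu^2\Bigr)^2
\le3C_nN\,\E\Bigl\|\sum_\nu A_\nu^2\Bigr\|^2 .
\label{khin}
\ee
The first inequality follows by integrating over $g'$ and using
$\tr(A_\nu A_{\nu'})^2\le\tr A_\nu^2A_{\nu'}^2$.

To estimate the last norm, put $W_0=|x|^2/2$ and $U=W_0+\W$. Differentiating
\eqref{expform} with respect to $g_\nu$ and using \eqref{vdef} gives
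\be
\frac{\p\W}{\p g_\nu}=\la\,e^{-\W}(v_\nu\star e^{\W})
=\la\,2^{q+1}N^{-(q-1)/2}\,e^{-U}\p_{j_1}\cdots\p_{j_q}e^U .
\ee
So $N^{(q-1)/2}(A_\nu)_{ij}$ is a linear combination of at most $C_n$ products
of tensors $t=\p^dW_l|_{x=0}$, with $0\le l<n$. The $q+2$ indices
$j_1,\dots,j_q,i,j$ are distributed among the factors of each product. Since
$W_l$ is even, each factor has $d\ge2$, and there are at most $q/2+1$ factors.

Regard the symmetric tensor $t$ as an $N\times N^{d-1}$ matrix. If $l=0$, then
$\|t\|\le1$. If $l\ge1$, then \eqref{glue} gives
\be
(tt^{\rm T})_{ii'}\preceq(d-1)!\;\p_iW_l\circ\p_{i'}W_l\big|_{x=0}
\preceq C_n\,\p_i\p_{i'}W_{2l}.
\ee
By Theorem \ref{thm_norm}, every fixed moment of $\|t\|$ is bounded as
$N\to\infty$. In $\sum_\nu|A_\nu u|^2$, with $u$ a unit vector, apply the
Cauchy--Schwarz inequality to the linear combination, and extend the sum over
$\nu$ to all values of $j_1,\dots,j_q$. For each product the sum then
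factorizes. The factor that is contracted with $u$ contributes at most
$\|t\|^2$. Each of the others, of which there are at most $q/2$, contributes
$\tr tt^{\rm T}\le N\|t\|^2$. Hence
\be
\Bigl\|\sum_\nu A_\nu^2\Bigr\|\le N^{1-q}N^{q/2}\,\xi ,
\ee
where $\xi$ is a polynomial in the norms $\|t\|$ and $\E\xi^2\le C_n$.
Inserting this in \eqref{khin} proves \eqref{fluct}.

Let $\sigma(\la,z)=\sum_n\la^n\sigma_n(z)$. This is analytic for $|z|<2$ and
small complex $\la$, and $|\sigma|\le2c|\la|$. By Rouch\'e's theorem, the
equation
\be
z=1+\sigma(\la,z)
\label{pole}
\ee
has exactly one solution $z=\Delta(\la)$ with $|z-1|<1/2$. It is analytic in
$\la$, and $|\Delta(\la)-1|\le1/4$ if $\la_1$ is small enough.

Fix a real $\la$ and take $z=\Delta(\la)$. Since $q\ge4$, \eqref{fluct} shows
that $\|h_n(z)-\sigma_n(z)\|\to0$ in probability for every $n$. On our event
$\|h_n(z)\|\le c^n$ for all $n\le K$. Therefore $\|1-z+h(z)\|\to0$ in
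probability. By \eqref{count} and the bound $|E-E_0|\le e^{-N}$, there are at
least $N$ eigenvalues at a distance from $E_0+\Delta(\la)$ that tends to zero
in probability. In particular $\Delta(\la)$ is real. These eigenvalues lie in
$(E_0,E_0+3/2]$, which contains at most $N$ eigenvalues. So they are
$E_1,\dots,E_N$, and $E_{N+1}>E_0+3/2$.

It remains to prove \eqref{second}. By \eqref{pole},
$\Delta(\la)=1+\la^2\sigma_2(1)+O(\la^4)$. Only the monomials $g_\nu^2$
contribute to $\E h_2$, so we may keep one coupling at a time. In the coupled
model,
\be
\Gamma_\nu=\im^{q/2}\Bigl(\prod_{j\in\nu}(a_j^*+a_j)
+\prod_{j\in\nu}(a_j^*-a_j)\Bigr).
\ee
With this coupling alone, $S_1$ is a multiple of $a_\nu^*$ and
$e_2=-4g_\nu^2N^{1-q}/q$. If $1\notin\nu$, there is no contribution to
$(h_2)_{11}$. If $1\in\nu$, then $\Gamma_\nu a_1^*\vac=0$ and $a_1^*S_1=0$. So
$\chi_{1,1}=0$, and the order two term of $L\phi_1$, applied to the vacuum, is
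\be
[[V,S_1],a_1^*]\vac=-a_1^*VS_1\vac=-e_2\,a_1^*\vac .
\ee
There are $\binom{N-1}{q-1}$ labels $\nu$ that contain $1$. Hence
$\sigma_2=4/q!$, which proves \eqref{second}. \qed

\end{document}
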